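\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Bh}{\widehat B}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\title{A necessary and sufficient condition for the existence of densities of multi-type CBI processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract:}
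We determine when a multi-type continuous-state branching process with immigration has, at all positive times, a density in the interior of $\R_+^d$. This happens if and only if a Kalman rank condition holds and an explicit family of infinitely divisible laws is absolutely continuous. The second condition is automatic for subcritical processes, and both are automatic when every type has unbounded variation. No smoothing rate and no additional moments are needed. Under a polynomial lower bound on the symbol of the noise we also obtain weighted Besov regularity, for all stability indices.
\end{quote}

\section{Introduction}

A multi-type continuous-state branching process with immigration (CBI process) describes the masses of $d$ populations which reproduce, feed one another and receive immigrants. It is an affine Markov process on $\R_+^d=[0,\infty)^d$, see \cite{DFS03,L11}. Its law is specified by a tuple $(c,\beta,B,\nu,\mu)$, which is called admissible if
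\begin{enumerate}
\item[(i)] $c,\beta\in\R_+^d$, and $B=(b_{ij})$ is a real $d\times d$ matrix with $b_{ij}\ge0$ for $i\ne j$;
\item[(ii)] $\nu$ is a measure on $\R_+^d\setminus\{0\}$ with $\int(1\wedge|z|)\,\nu(dz)<\infty$;
\item[(iii)] $\mu_1,\dots,\mu_d$ are measures on $\R_+^d\setminus\{0\}$ with
$\int\big(|z|\wedge|z|^2+\sum_{k\ne j}z_k\big)\mu_j(dz)<\infty$.
\end{enumerate}
To such a tuple \cite[Theorem 2.7]{DFS03} associates a conservative Feller process $X$. We denote its transition kernel by $P_t(x,dy)$. On $C_c^2(\R_+^d)$ its generator is
\begin{align*}
Lf(x)={}&\sum_{j}c_jx_j\partial_j^2f(x)+(\beta+Bx)\cdot\nabla f(x)+\int\big(f(x+z)-f(x)\big)\nu(dz)\\
&+\sum_jx_j\int\big(f(x+z)-f(x)-(1\wedge z_j)\partial_jf(x)\big)\mu_j(dz).
\end{align*}

We ask when $X(t)$ has a Lebesgue density. For $c_1,\dots,c_d>0$ and sufficiently strong immigration, densities were obtained by Fourier methods in \cite{FMS13,FJKR20}. For $d=1$ they were studied under Grey's condition in \cite{CLP18}; see \cite{CM26} for the strong Feller property without that condition. The closest work is that of Friesen, Jin and R\"udiger \cite{FJR18}. They assume that the noise with frozen coefficients smooths in direction $i$ at the rate of an $\alpha_i$-stable process. If all $\alpha_i>4/3$ and moments of order $1+\tau$ exist, they obtain a density with weighted Besov regularity in the interior of $\R_+^d$. In the pure jump case they replace $4/3$ by other thresholds. Friesen and Jin \cite{FJ20} subsequently treated stable branching along the coordinate axes, with indices in $(1,2)$ and enough immigration into every type. All these results are sufficient conditions, and those in several dimensions require noise of a prescribed strength in every direction.

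In this work we give a condition which is necessary and sufficient. It allows purely atomic jump measures, and noise which acts in one direction only. A criterion of this kind was known for Ornstein--Uhlenbeck processes with invertible drift matrix, by Simon \cite{S11}; see also \cite{PZ09}. There the jump intensity does not depend on the state. We also show that the thresholds in \cite{FJR18} are unnecessary for Besov regularity, except for one sharp condition at the boundary.

Several of our tools come from earlier work. Cluster decompositions are a standard device for CBI processes, see \cite{L11,CM26}. Jump times are used as a source of absolute continuity in \cite{NS06,K06,S11}. Lemma \ref{L:compare} is a weak form of the multiparameter Lamperti representation \cite{CPU17}. The central step, Proposition \ref{P:det}, was suggested by the theorem of De Philippis and Rindler \cite{DR16} on matrix-valued measures whose divergence is a measure. Here the operators are non-local, but independence reduces the proof to Cramer's rule. For Besov regularity we condition shortly before time $t$ and use a weight, as in \cite{FP10,DF13,FJR18}, and we split the Riccati equations into real and imaginary parts, as in \cite{FMS13,FJ20}.

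\section{Statement of the results}

Throughout, the parameters are admissible. We write $\R_{++}^d=(0,\infty)^d$ and $\1=(1,\dots,1)$, and inequalities between vectors are meant componentwise. A law \emph{has a density on} a set if its restriction to that set is absolutely continuous.

\subsection{Two conditions on the noise}

For $\lambda\in\C_+^d=\{\lambda\in\C^d:\Re\lambda\in\R_+^d\}$, the immigration and branching mechanisms are
\begin{align*}
\phi(\lambda)&=\beta\cdot\lambda+\int(1-e^{-\lambda\cdot z})\,\nu(dz),\\
\psi_j(\lambda)&=c_j\lambda_j^2-\lambda\cdot Be_j+\int\big(e^{-\lambda\cdot z}-1+\lambda_j(1\wedge z_j)\big)\mu_j(dz).
\end{align*}
Let $Y,Z^1,\dots,Z^d$ be independent L\'evy processes in $\R^d$ with $\E e^{-\lambda\cdot Y(t)}=e^{-t\phi(\lambda)}$ and $\E e^{-\lambda\cdot Z^j(t)}=e^{t\psi_j(\lambda)}$. Put $Z(u)=\sum_jZ^j(u_j)$ for $u\in\R_+^d$. Let $\theta=(\theta_1,\dots,\theta_d)$ consist of further independent standard exponential variables. Denote by $G_t$ the law of $Y(t)+Z(\theta)$, so that
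\[
\int e^{-\lambda\cdot y}\,G_t(dy)=e^{-t\phi(\lambda)}\prod_{j=1}^d\frac1{1-\psi_j(\lambda)},\qquad\lambda\in i\R^d .
\]

The set of types of unbounded variation is
\[
U=\Big\{j:\ c_j>0\ \text{ or }\ \int(1\wedge z_j)\,\mu_j(dz)=\infty\Big\}.
\]
The effective drift matrix $\Bh$ has the same off-diagonal entries as $B$. Its $j$-th diagonal entry is $b_{jj}-\int(1\wedge z_j)\mu_j(dz)$ for $j\notin U$, and $0$ for $j\in U$. Let $\Bh_0$ be the submatrix of $\Bh$ with rows and columns outside $U$.

Put $\Lambda=\nu+\mu_1+\dots+\mu_d$, and define the subspace $H$ of directions of infinite activity by
\[
H^\perp=\Big\{\ell\in\R^d:\ \sum_jc_j\ell_j^2=0,\ \ \Lambda(\ell\cdot z\ne0)<\infty\Big\}.
\]
Then $\Lambda(\R^d\setminus H)<\infty$. Moreover,
\begin{equation}\label{UH}
e_j\in H\qquad\text{for all }j\in U.
\end{equation}
Indeed, suppose that $\ell\in H^\perp$ and $\ell_j\neq0$. Then $c_j=0$ and $|z_j|\le C\sum_{k\ne j}|z_k|$ on $H$, so $j\notin U$ by (iii).

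Our two conditions are the following.
\begin{enumerate}
\item[(K)] $H+\Bh H+\dots+\Bh^{d-1}H=\R^d$.
\item[(P)] $G_t$ is absolutely continuous for every $t>0$.
\end{enumerate}

\subsection{Existence of densities in the interior}

Our main result is the following characterization.

\begin{Theorem}\label{T:main}
The following are equivalent.
\begin{enumerate}
\item[(a)] For every initial distribution and every $t>0$, $X(t)$ has a density on $\R_{++}^d$.
\item[(b)] There are $x\in\R_{++}^d$ and $t_n\downarrow0$ such that each $P_{t_n}(x,\cdot)$ has a density on $\R_{++}^d$.
\item[(c)] Conditions (K) and (P) hold.
\end{enumerate}
\end{Theorem}

Condition (P) usually comes for free. Recall that $X$ is subcritical if all eigenvalues of the mean matrix $\overline B=\big(b_{ij}+\int(z_i-\delta_{ij}(1\wedge z_i))\mu_j(dz)\big)_{i,j}$ have negative real part.

\begin{Theorem}\label{T:P}
If $U=\{1,\dots,d\}$ or if $\Bh_0$ is invertible, then (P) holds. In particular:
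\begin{enumerate}
\item[(i)] If $U=\{1,\dots,d\}$, then statement (a) of Theorem \ref{T:main} holds without any further assumption.
\item[(ii)] If $X$ is subcritical, then statement (a) of Theorem \ref{T:main} is equivalent to (K).
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{R:frozen}
Conditions (K) and (P) also hold if the frozen noise $Y(s)+Z(s\1)$ is absolutely continuous for all $s>0$. Indeed, for $\ell\in H^\perp$ the law of $\ell\cdot(Y(s)+Z(s\1))$ has an atom, so $H=\R^d$. Furthermore, given $\theta$, the vector $Y(t)+Z(\theta)$ has an independent summand distributed as the frozen noise at time $s=\min\{t,\theta_1,\dots,\theta_d\}$.

We do not express (P) through the jump measures in all cases. For $\psi=0$ this would amount to deciding which subordinators have absolutely continuous laws, a classical problem without a known explicit answer; see \cite{S11}.
\end{Remark}

\subsection{Densities up to the boundary}

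For $I\subset\{1,\dots,d\}$ let $\Gamma(I)=\{x\in\R_+^d: x_k>0\text{ for all }k\in I\}$. For $j\notin I$ and $u\ge0$ put
\begin{align*}
\phi_{I,j}(u)&=\Big(\beta_j+\sum_{k\in I}b_{jk}\Big)u+\int(1-e^{-uz_j})\Big(\nu+\sum_{k\in I}\mu_k\Big)(dz),\\
\bar\psi_j(u)&=u+c_ju^2+\int\big(uz_j\wedge u^2z_j^2\big)\mu_j(dz).
\end{align*}
Thus $\phi_{I,j}$ measures the inflow into type $j$ from immigration and from the types in $I$. The next condition is a version of a known one-dimensional integral test, compare \cite{FU14,CLP18,FJR19}.
\begin{enumerate}
\item[(B$_{I,j}$)] $\phi_{I,j}$ is unbounded and $\int_1^\infty\phi_{I,j}(u)/\bar\psi_j(u)\,du=\infty$.
\end{enumerate}

\begin{Theorem}\label{T:boundary}
Assume (K) and (P). Let $t>0$ and let the initial distribution be arbitrary.
\begin{enumerate}
\item[(a)] If (B$_{I,j}$) holds for all $j\notin I$, then $X(t)$ has a density on $\Gamma(I)$.
\item[(b)] If the types can be numbered so that (B$_{\{1,\dots,j-1\},j}$) holds for every $j$, then $X(t)$ has a density on $\R_+^d$. In this case $x\mapsto P_t(x,\cdot)$ is continuous in total variation, so $X$ is strong Feller.
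\end{enumerate}
\end{Theorem}

\subsection{Besov regularity}

Put $h(\xi)=\sum_jc_j\xi_j^2+\int(1-\cos(\xi\cdot z))\Lambda(dz)$, and consider the condition
\begin{enumerate}
\item[(S)] There is $\alpha\in(0,2]$ with $\liminf_{|\xi|\to\infty}|\xi|^{-\alpha}h(\xi)>0$.
\end{enumerate}
Given $I$ and exponents $r_k>0$, let $\rho$ be either of the weights $\min_{k\in I}x_k^{r_k}$ and $1\wedge\min_{k\in I}x_k^{r_k}$ on $\R_+^d$. For $I=\emptyset$ let $\rho=1$. Functions on $\R_+^d$ are extended by zero to $\R^d$.

\begin{Theorem}\label{T:besov}
Assume (S). Suppose that for each $j\notin I$ there are $\gamma_j\in[1,2]$ and $\vartheta_j>\gamma_j-1$ such that $\bar\psi_j(u)=O(u^{\gamma_j})$ and $\liminf_{u\to\infty}u^{-\vartheta_j}\phi_{I,j}(u)>0$. Let $t>0$. If $I\ne\emptyset$, suppose also that for some $\tau>0$
\begin{equation}\label{moment}
\sup_{s\le t}\E\big[\rho(X(s))^{1+\tau}+|X(s)|^\tau\big]<\infty .
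\end{equation}
Then $X(t)$ has a density $g_t$ on $\Gamma(I)$, and there are $\sigma,C>0$ with
\[
\int_{\R^d}\big|(\rho g_t)(x+y)-(\rho g_t)(x)\big|\,dx\le C|y|^\sigma,\qquad|y|\le1 .
\]
In particular, for every anisotropy $a$, the function $\rho g_t$ belongs to the anisotropic Besov space $B^{\lambda,a}_{1,\infty}(\R^d)$ of \cite{FJR18} when $\lambda>0$ is small enough.
\end{Theorem}

We make no attempt to optimize $\sigma$. To compare with \cite{FJR18}, we recall the hypothesis used there. Let $\rho_I(x)=\min_{k\in I}x_k^{1/\alpha_k}$, with $\rho_\emptyset=1$. Let $L^x$ be a L\'evy process whose symbol $\Psi_x$ is the one in \cite[Section 2.2]{FJR18}; we only need that, for $x\in\R_+^d$,
\[
\Re\Psi_x(\xi)=2\sum_jc_jx_j\xi_j^2+\int(1-\cos(\xi\cdot z))\Big(\nu+\sum_jx_j1_{\{|z|\le1\}}\mu_j\Big)(dz).
\]
\begin{enumerate}
\item[(A)] There are $I$, $\alpha_1,\dots,\alpha_d\in(0,2]$ and $C,t_0>0$ such that, for $x\in\Gamma(I)$ and $t<t_0$, $L^x(t)$ has a density $g$ with $\|g(\cdot+re_i)-g\|_{L^1}\le C|r|t^{-1/\alpha_i}/\rho_I(x)$ for all $i$ and $|r|\le1$.
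\end{enumerate}

\begin{Corollary}\label{C:A}
Assume (A), and let $t>0$. For $j\notin I$ let $\gamma_j\in[1,2]$ satisfy $\bar\psi_j(u)=O(u^{\gamma_j})$.
\begin{enumerate}
\item[(a)] For every initial distribution, $X(t)$ has a density on $\R_{++}^d$. It has a density $g_t$ on $\Gamma(I)$ if $\alpha_j\ge\gamma_j-1$ for all $j\notin I$.
\item[(b)] If $\alpha_j>\gamma_j-1$ for all $j\notin I$, and if \eqref{moment} holds for $\rho_I$ or $I=\emptyset$, then $\rho_Ig_t\in B^{\lambda,a}_{1,\infty}(\R^d)$ for small $\lambda>0$.
\end{enumerate}
\end{Corollary}

This contains Theorems 2, 3 and 6 of \cite{FJR18} (numbered as in the arXiv version of October 2018). In each of them $\rho_I(x)\le1+|x|$ and, if $I\neq\emptyset$, the moments of order $1+\tau$ are locally bounded. So \eqref{moment} holds. The first has $I=\{1,\dots,d\}$, in which case Corollary \ref{C:A} places no restriction on the $\alpha_j$. The other two assume $c=0$ and $\int_{|z|\le1}|z|^{\gamma_j}\mu_j(dz)<\infty$, which gives $\bar\psi_j(u)=O(u^{\gamma_j})$. They also require at least $\alpha_j>\gamma_j^2/(1+\gamma_j)$, and this number exceeds $\gamma_j-1$. The threshold $\gamma_j-1$ cannot be lowered, see Example \ref{E:sharp}.

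\section{Main ingredients in the proofs}

From now on $C$ and $c'$ denote positive constants which may change from line to line, and $\|\cdot\|$ is the total variation norm. For a finite signed measure $m$ on $\R^d$ we write $\widehat m(\lambda)=\int e^{-\lambda\cdot y}m(dy)$, $\lambda\in i\R^d$. We abbreviate $G=G_0$.

\subsection{Riccati equations and martingales}

By \cite[Theorem 2.7]{DFS03}, for $\lambda\in\C_+^d$,
\begin{equation}\label{laplace}
\int e^{-\lambda\cdot y}P_t(x,dy)=\exp\Big(-x\cdot v(t,\lambda)-\int_0^t\phi(v(s,\lambda))\,ds\Big),
\end{equation}
where $v$ is the $\C_+^d$-valued solution of $\partial_tv=-\psi(v)$, $v(0,\lambda)=\lambda$. This solution is unique, because $\psi=(\psi_1,\dots,\psi_d)$ is locally Lipschitz on $\C_+^d$. Let $Q_t$ be the kernel of the process without immigration (the CB process). Then
\begin{equation}\label{branching}
P_t(x+y,\cdot)=P_t(x,\cdot)*Q_t(y,\cdot).
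\end{equation}

Let $\mathfrak B$ be the cone of Laplace exponents of infinitely divisible laws on $\R_+^d$. It is stable under composition with $v(t,\cdot)$, and
\begin{equation}\label{LK}
v_j(t,\lambda)=\kappa_j(t)\cdot\lambda+\int(1-e^{-\lambda\cdot y})\,\Pi_j(t,dy)
\end{equation}
for some $\kappa_j(t)\in\R_+^d$ and some L\'evy measure $\Pi_j(t,\cdot)$ on $\R_+^d\setminus\{0\}$.

We use the following moment facts from \cite{BLP16}. The mean of $Q_t(x,\cdot)$ is $e^{t\overline B}x$, whence $|v(t,\lambda)|\le C_T|\lambda|$ for $t\le T$. If $\nu$ has bounded support, the mean of $P_t(x,\cdot)$ is locally bounded in $(t,x)$. If the $\mu_j$ have bounded support, the covariance matrix of $Q_t(e_j,\cdot)$ is $O(t)$ as $t\to0$.

The process $X$ is a semimartingale with the characteristics given by $L$, see \cite[Theorem 2.12]{DFS03}. By It\^o's formula, for every $C^1$ function $w$ with values in $\C_+^d$,
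\begin{equation}\label{mart}
\exp\Big(-w(s)\cdot X(s)+\int_0^s\big[(w'(r)-\psi(w(r)))\cdot X(r)+\phi(w(r))\big]dr\Big)
\end{equation}
is a local martingale.

\subsection{Splitting off clusters}

\begin{Lemma}\label{L:split}
Let $\chi_0,\dots,\chi_d\in\mathfrak B$ be such that $\phi^0=\phi-\chi_0$ and $\psi^0_j=\psi_j+\chi_j$ are the mechanisms of a CBI process $X^0$. Start $X^0$ at $x$. Then $P_t(x,\cdot)=\E[\delta_{X^0(t)}*S_t]$, where $S_t$ is the random infinitely divisible law on $\R_+^d$ with Laplace exponent
\[
\int_0^t\Big(\chi_0+\sum_{j=1}^dX_j^0(t-s)\chi_j\Big)(v(s,\lambda))\,ds .
\]
\end{Lemma}

\begin{proof}
Apply \eqref{mart} to $X^0$ with $w(s)=v(t-s,\lambda)$, $\lambda\in\R_+^d$. Since $w_j'-\psi_j^0(w)=-\chi_j(w)\le0$, the local martingale is bounded on $[0,t]$. Equate its expectations at times $0$ and $t$, multiply by $\exp(-\int_0^t\phi(w(s))ds)$, and compare with \eqref{laplace}.
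\end{proof}

We call the parameters \emph{reduced} if $\Lambda$ is concentrated on $H\cap\{|z|\le1\}$. In that case \eqref{UH} gives
\begin{equation}\label{linear}
\psi(i\ell)=-i\Bh^{\top}\ell,\qquad\phi(i\ell)=i\beta\cdot\ell,\qquad\ell\in H^\perp .
\end{equation}

\begin{Lemma}\label{L:reduce}
There are reduced parameters with the same $U$, $H$ and $\Bh$, whose kernel $P^0_t$ satisfies $\|P_t(x,\cdot)-P_t^0(x,\cdot)\|\to0$ as $t\to0$, for every $x$. The law $G^0$ which replaces $G$ for these parameters satisfies $G^0\ll G$.
\end{Lemma}

\begin{proof}
The complement $E$ of $H\cap\{|z|\le1\}$ has finite $\Lambda$-measure. Apply Lemma \ref{L:split} with $\chi_0(\lambda)=\int_E(1-e^{-\lambda\cdot z})\nu(dz)$ and $\chi_j(\lambda)=\int_E(1-e^{-\lambda\cdot z})\mu_j(dz)$. This removes the jumps in $E$ and lowers $b_{jj}$ by $\int_E(1\wedge z_j)\mu_j(dz)$, so it preserves $U$, $H$ and $\Bh$. Moreover,
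\[
S_t(\{0\})\ge\exp\Big(-\Lambda(E)\int_0^t\big(1+\1\cdot X^0(s)\big)ds\Big)\longrightarrow1\quad\text{a.s. as }t\to0.
\]
Finally, $Z^j$ is the sum of its reduced version and an independent compound Poisson process, which vanishes at any given time with positive probability. Hence $G^0\ll G$.
\end{proof}

\subsection{Comparison with the frozen noise}

Put $V(t)=\int_0^tX(s)\,ds$.

\begin{Lemma}\label{L:compare}
For $x\in\R_+^d$, $t>0$ and Borel sets $N\subset\R^d$,
\[
G_t(N-x)\ \ge\ \E_x\big[e^{-\1\cdot V(t)}\,G(N-X(t))\big].
\]
\end{Lemma}

\begin{proof}
Fix $u\in\R_{++}^d$ and let $T=t\wedge\inf\{s:V_j(s)\ge u_j\text{ for some }j\}$. For constant $w=\lambda\in i\R^d$, the local martingale \eqref{mart} is bounded on $[0,T]$. Therefore
\[
\E_x\exp\big(-\lambda\cdot X(T)+\psi(\lambda)\cdot(u-V(T))-(t-T)\phi(\lambda)\big)=\exp\big(-\lambda\cdot x+\psi(\lambda)\cdot u-t\phi(\lambda)\big).
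\]
Taking $(Y,Z)$ independent of $X$, this says that $X(T)+Y(t-T)+Z(u-V(T))$ and $x+Y(t)+Z(u)$ have the same law. If $u-V(t)\in\R_{++}^d$, then $T=t$. Hence
\[
\P\big[x+Y(t)+Z(u)\in N\big]\ge\P_x\big[u-V(t)\in\R_{++}^d,\ X(t)+Z(u-V(t))\in N\big].
\]
Now integrate against $e^{-\1\cdot u}du$.
\end{proof}

\subsection{Structure of the work}

Under (P), Lemma \ref{L:compare} shows that $X(t)$ can hit a Lebesgue null set only in an exceptional subset, which we call thin. Section 4 shows that, under (K), thin sets have asymptotically no mass for short times. Theorems \ref{T:main} and \ref{T:P} are proved in Section 5, and the remaining results in Section 6. Section 7 contains examples. Two analytic facts about the Riccati equations are proved in the appendix.

\section{A general estimate for thin sets}

\subsection{Thin sets}

We call a Borel set $A\subset\R^d$ \emph{thin} if $G(A-y)=0$ for every $y\in A$. Translates and Borel subsets of thin sets are thin. For a finite measure $m$ put $\Theta(m)=\sup\{m(A):A\text{ thin}\}$. Then
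\begin{equation}\label{theta}
\Theta(m*m')\le\Theta(m)\qquad\text{for every probability measure }m'.
\end{equation}

\begin{Lemma}\label{L:thin}
Let $D$ be a finite positive measure such that each $\psi_j\widehat D$ is the transform of a finite signed measure. Then $\Theta(D)=0$.
\end{Lemma}

\begin{proof}
Let $G^\e$ be the law of $Z(\e\theta)$. Its transform is the product of the functions $(1-\e\psi_j)^{-1}$, each of which is the transform of a probability measure. Since
\[
(1-\e\psi_j)^{-1}\widehat D-\widehat D=\e(1-\e\psi_j)^{-1}\psi_j\widehat D,
\]
telescoping gives $\|G^\e*D-D\|\le C\e$. Thus, for a compact thin set $A$,
\[
D(A)=\lim_{\e\to0}\int G^\e(A-y)\,D(dy).
\]
For $y\in A$ the integrand vanishes, because $G^\e\ll G$. For $y\notin A$ it tends to zero, because $G^\e\to\delta_0$ weakly. Hence $D(A)=0$, and inner regularity gives the assertion.
\end{proof}

\subsection{Sums of independent clusters}

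\begin{Proposition}\label{P:det}
Let $X^1,\dots,X^d$ be independent CB processes with mechanism $\psi$ and arbitrary starting points, and let $A$ be thin. Then, for Lebesgue almost all $r\in\R_+^d$,
\[
\P\Big[\sum_iX^i(r_i)\in A,\ \ \det\big(X^1(r_1),\dots,X^d(r_d)\big)\ne0\Big]=0 .
\]
\end{Proposition}

\begin{proof}
Fix rational numbers $q_i\ge0$, and open balls $O_i\subset\R^d$ with rational centres and radii such that $\det$ has no zero on $O_1\times\dots\times O_d$. Define
\[
T_i=(q_i+1)\wedge\inf\{r\ge q_i:X^i(r)\notin O_i\},\qquad m_i(dy)=\E\int_{q_i}^{T_i}1_{\{X^i(r)\in dy\}}\,dr .
\]
Let $\varrho_i$ be the law of $X^i(T_i)$ minus the law of $X^i(q_i)$. For $\lambda\in i\R^d$, Dynkin's formula for $e^{-\lambda\cdot y}$ reads
\[
\sum_{j=1}^d\mathcal M_{ij}(\lambda)\psi_j(\lambda)=\widehat\varrho_i(\lambda),\qquad\text{where }\ \mathcal M_{ij}(\lambda)=\int e^{-\lambda\cdot y}\,y_j\,m_i(dy).
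\]
Multiplying by the adjugate of the matrix $\mathcal M$, we obtain
\[
\psi_j\det\mathcal M=\sum_i(\operatorname{adj}\mathcal M)_{ji}\,\widehat\varrho_i .
\]
The right-hand side is a polynomial in transforms of finite signed measures, so it is itself such a transform. By multilinearity,
\[
\det\mathcal M(\lambda)=\int e^{-\lambda\cdot(y^1+\dots+y^d)}\det(y^1,\dots,y^d)\,m_1(dy^1)\cdots m_d(dy^d).
\]
The determinant under the integral has constant sign and does not vanish. Hence $\det\mathcal M=\pm\widehat D$, where $D$ is a finite positive measure equivalent to $m_1*\dots*m_d$. Lemma \ref{L:thin} gives $(m_1*\dots*m_d)(A)=0$. In other words, almost surely, $\sum_iX^i(r_i)\notin A$ for almost all $r\in\prod_i(q_i,T_i)$.

Now suppose that each $r_i>0$ is a continuity point of $X^i$ and that $\det(X^1(r_1),\dots,X^d(r_d))\ne0$. Then $r\in\prod_i(q_i,T_i)$ for one of the countably many choices of $(q_i,O_i)_{i\le d}$. Each path has only countably many discontinuities, so Fubini's theorem completes the proof.
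\end{proof}

\subsection{Main estimate}

\begin{Proposition}\label{P:main}
Assume (K). Then $\Theta(P_t(\delta\1,\cdot))\to0$ as $t\to0$, for every $\delta\in(0,1]$.
\end{Proposition}

\begin{proof}
A set which is thin for $G$ is thin for every $G^0\ll G$. By Lemma \ref{L:reduce} we may therefore assume that the parameters are reduced.

\emph{Step 1: an integrable part of the jumps.} We construct a Borel function $f:\R_+^d\to[0,1]$ such that $\Lambda'=f\Lambda$ satisfies $\int|z|\Lambda'(dz)<\infty$ and
\begin{equation}\label{thinning}
\Lambda(\ell\cdot z\ne0)=\infty\quad\Longrightarrow\quad\Lambda'(\ell\cdot z\ne0)=\infty .
\end{equation}
Among all $f$ with $\int|z|f\,d\Lambda<\infty$, choose one for which the subspace $W_f=\{\ell:(f\Lambda)(\ell\cdot z\ne0)<\infty\}$ has minimal dimension. Suppose that $\ell\in W_f$ and $\Lambda(\ell\cdot z\ne0)=\infty$. Since $\Lambda$ is finite away from the origin, there are disjoint sets $E_n\subset\{|z|\le2^{-n},\ \ell\cdot z\ne0\}$ with $1\le\Lambda(E_n)<\infty$. For $f'=\sum_n1_{E_n}/\Lambda(E_n)$ we have $\int|z|f'd\Lambda<\infty$ and $W_{f\vee f'}\subset W_f\setminus\{\ell\}$. This contradicts minimality and proves \eqref{thinning}.

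\emph{Step 2: a Poisson factor.} Apply Lemma \ref{L:split} with $x=\delta\1$ and
\[
\chi_0(\lambda)=\int(1-e^{-\lambda\cdot z})f(z)\nu(dz),\qquad\chi_j(\lambda)=\lambda_j+\int(1-e^{-\lambda\cdot z})f(z)\mu_j(dz).
\]
This is allowed: it multiplies the jump measures by $1-f$ and changes the diagonal of $B$ by a finite amount. The event $\Omega_t=\{X^0(s)\ge\frac\delta2\1\text{ for all }s\le t\}$ has probability tending to $1$ as $t\to0$. On $\Omega_t$, the law $S_t$ has a convolution factor $S$ with the non-random exponent
\[
\frac\delta2\int_0^t\Big(\sum_{j\in U}v_j(s,\lambda)+\int\big(1-e^{-v(s,\lambda)\cdot z}\big)\Lambda'(dz)\Big)ds .
\]
In view of \eqref{theta}, it suffices to prove that $\Theta(S)=0$ for each $t>0$.

By Lemma \ref{L:drift} in the appendix, $\kappa_j(s)=0$ for $j\in U$ and $s>0$. So $S$ is the law of the sum of the points of a Poisson process on $\R_+^d\setminus\{0\}$ with intensity $\frac\delta2\Pi$, where
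\[
\Pi=\int_0^t\Big(\sum_{j\in U}\Pi_j(s,\cdot)+\int\Lambda'(dz)\,Q_s(z,\cdot)\Big)ds .
\]
For $j\in U$ and $q>0$, the identity $v_j(q+r,\lambda)=v_j(q,v(r,\lambda))$ gives $\Pi_j(q+r,\cdot)=\int\Pi_j(q,dz)Q_r(z,\cdot)$ on $\R_+^d\setminus\{0\}$. Cutting $(0,t]$ into the intervals $(q,2q]$ with $q=2^{-k}t$, $k\geq1$, we find a $\sigma$-finite measure $n$ on $\R_+^d\times(0,t]$ such that
\begin{equation}\label{occupation}
\Pi=\int n(dz,dq)\int_0^qQ_r(z,\cdot)\,dr\qquad\text{on }\R_+^d\setminus\{0\}.
\end{equation}

\emph{Step 3: $\Pi$ has infinite mass outside every hyperplane.} We show that the linear subspace $W=\{\ell:\Pi(\ell\cdot y\ne0)<\infty\}$ is trivial. Let $\ell\in W$.

First, $\ell_j=0$ for $j\in U$. Indeed, as $s\to0$,
\[
\int\ell\cdot y\,\Pi_j(s,dy)=\ell\cdot e^{s\overline B}e_j\to\ell_j,\qquad\int|y|^2\,\Pi_j(s,dy)=O(s).
\]
If $\ell_j\ne0$, the Cauchy--Schwarz inequality gives $\Pi_j(s,\ell\cdot y\ne0)\ge c'/s$ for small $s$. This is not integrable, contrary to $\ell\in W$.

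Second, $\ell\in H^\perp$. Fix $z$ with $\ell\cdot z\ne0$, and let a subscript $0$ denote restriction to the coordinates outside $U$. By \eqref{LK} and Lemma \ref{L:drift}, under $Q_s(z,\cdot)$ the variable $\ell\cdot y$ is distributed as $\ell_0\cdot e^{s\Bh_0}z_0+\Sigma$, where $\Sigma$ is the sum of the points of a Poisson process on $\R\setminus\{0\}$. The first term is analytic in $s$ and equals $\ell\cdot z$ at $s=0$. Hence it is non-zero for almost all $s$.

We claim that $\P[\Sigma=b]\le1-e^{-1}$ for every $b\ne0$. If the total intensity is at most $1$, then $\P[\Sigma=0]\ge e^{-1}$. Otherwise $\Sigma$ has an independent compound Poisson summand $\Sigma'$ of total intensity $1$. The events $\{\Sigma'=0\}$ and $\{\Sigma'\ne0\}$ both have probability at least $e^{-1}$, so every atom of $\Sigma'$, and hence of $\Sigma$, has mass at most $1-e^{-1}$. This proves the claim. It follows that
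\[
\Pi(\ell\cdot y\ne0)\ge te^{-1}\Lambda'(\ell\cdot z\ne0).
\]
By \eqref{thinning} we get $\Lambda(\ell\cdot z\ne0)<\infty$. Together with the first point, this gives $\ell\in H^\perp$.

Third, $\Bh^\top\ell\in W$. Let $X'$ be a CB process started at $z$. By \eqref{linear} and \eqref{mart} with $w=iu\ell$, the variable
\[
\ell\cdot X'(r)-\ell\cdot z-\int_0^r(\Bh^\top\ell)\cdot X'(s)\,ds
\]
has characteristic function $1$, and so it vanishes almost surely. An absolutely continuous function has derivative zero almost everywhere on its zero set. Thus, for almost all $r$, $\ell\cdot X'(r)=0$ implies $(\Bh^\top\ell)\cdot X'(r)=0$. By \eqref{occupation},
\[
\Pi\big((\Bh^\top\ell)\cdot y\ne0\big)\le\Pi(\ell\cdot y\ne0)<\infty .
\]

We have shown that $W$ is contained in $H^\perp$ and is invariant under $\Bh^\top$. Hence $W$ is orthogonal to every $\Bh^kH$, and (K) gives $W=\{0\}$.

\emph{Step 4: conclusion.} View the Poisson process of Step 2 as a superposition of $d$ independent Poisson processes with intensity $\frac{\delta}{2d}\Pi$. By Step 3, each of them almost surely has a point outside any given proper subspace. Adding them one at a time, we see that the points span $\R^d$ almost surely.

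Let $A$ be thin. We bound $S(A)$ by the expected number of linearly independent $d$-tuples of points on the event that the total sum lies in $A$. The multivariate Mecke equation \cite[Theorem 4.4]{LP17} then gives
\[
S(A)\le\Big(\frac\delta2\Big)^d\int S(dy)\int1_{\{\det(y^1,\dots,y^d)\ne0\}}1_{A-y}(y^1+\dots+y^d)\,\Pi(dy^1)\cdots\Pi(dy^d).
\]
Each set $A-y$ is thin, so the inner integral vanishes by \eqref{occupation} and Proposition \ref{P:det}. Hence $\Theta(S)=0$.
\end{proof}

\section{Existence of densities in the interior}

\subsection{Proof of Theorem \ref{T:main}}

The implication (a)$\Rightarrow$(b) is trivial.

\emph{(c)$\Rightarrow$(a).} We may assume that $X(0)=x$ is deterministic. Let $N$ be a Borel set of Lebesgue measure zero. By (P) and Lemma \ref{L:compare}, $G(N-X(t))=0$ almost surely. So, almost surely, $X(t)\in N$ implies that $X(t)$ lies in
\[
A=\{y\in N:G(N-y)=0\}.
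\]
This set is Borel and thin. For $y\ge\delta\1$, \eqref{branching} and \eqref{theta} give $P_\e(y,A)\le\Theta(P_\e(\delta\1,\cdot))$. By the Markov property at time $t-\e$,
\[
\P\big[X(t)\in A\cap(\delta,\infty)^d\big]\le\P\big[X(t)\in(\delta,\infty)^d,\ X(t-\e)\notin[\delta,\infty)^d\big]+\Theta(P_\e(\delta\1,\cdot)).
\]
Let $\e\to0$. The first term tends to zero by stochastic continuity, and the second by Proposition \ref{P:main}. Letting $\delta\to0$, we obtain $\P[X(t)\in N\cap\R_{++}^d]=0$.

\emph{(b)$\Rightarrow$(P).} By (b) and Lemma \ref{L:compare}, the absolutely continuous part of $G_{t_n}$ has mass at least
\[
\E_x\big[e^{-\1\cdot V(t_n)};\ X(t_n)\in\R_{++}^d\big],
\]
which tends to $1$. For $t>t_n$, the law $G_{t_n}$ is a convolution factor of $G_t$. So the absolutely continuous part of $G_t$ has at least the same mass, and (P) follows.

\emph{(b)$\Rightarrow$(K).} Suppose that (K) fails. By the Cayley--Hamilton theorem there is $\ell\ne0$ such that $\ell(s)=e^{s\Bh^\top}\ell\in H^\perp$ for all $s$. For the reduced process of Lemma \ref{L:reduce}, \eqref{linear} shows that $iu\ell(s)$ solves the Riccati equation for every $u\in\R$. By \eqref{laplace}, $P_t^0(x,\cdot)$ is therefore carried by the hyperplane
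\[
\Big\{y:\ \ell\cdot y=\ell(t)\cdot x+\int_0^t\beta\cdot\ell(s)\,ds\Big\}.
\]
Hence the singular part of $P_t(x,\cdot)$ has mass tending to $1$ as $t\to0$. Since also $P_t(x,\R_{++}^d)\to1$, this contradicts (b).\qed

\subsection{Proof of Theorem \ref{T:P}}

Let $\mathfrak A$ be the Banach algebra of transforms $\widehat m$ of finite signed measures on $\R^d$, with norm $\|m\|$. Let $\mathfrak M$ be the set of functions $F$ on $i\R^d$ with $F\widehat G\in\mathfrak A$. This is an $\mathfrak A$-module containing $\mathfrak A$. It contains each $\psi_j$, because $\psi_j(1-\psi_j)^{-1}=(1-\psi_j)^{-1}-1$. We show that it contains the coordinate functions $\lambda_k$. We shall use the identity
\begin{equation}\label{segment}
1-e^{-\lambda\cdot z}=\sum_k\lambda_k\,z_k\int_0^1e^{-s\lambda\cdot z}\,ds ,
\end{equation}
in which the coefficient of $\lambda_k$ belongs to $\mathfrak A$ and has norm $z_k$.

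Let $j\notin U$ and $r>0$. Then
\[
\psi_j(\lambda)=-\lambda\cdot\Bh e_j-\int_{|z|\le r}(1-e^{-\lambda\cdot z})\mu_j(dz)-\int_{|z|>r}(1-e^{-\lambda\cdot z})\mu_j(dz),
\]
and the last term lies in $\mathfrak A$. By \eqref{segment},
\begin{equation}\label{row1}
\lambda\cdot\Bh e_j+\sum_k\mathcal E_{jk}\lambda_k\in\mathfrak M
\end{equation}
for some $\mathcal E_{jk}\in\mathfrak A$ of norm at most $\int_{|z|\le r}z_k\mu_j(dz)$. This tends to zero as $r\to0$.

Let $j\in U$ and put $g(\lambda_j)=\psi_j(\lambda_je_j)$. Then $g(q)/q\to\infty$ as $q\to\infty$. Applying \eqref{segment} to $z-z_je_j$ gives
\[
g(\lambda_j)=\psi_j(\lambda)+\sum_{k\ne j}p_{k}\lambda_k,
\]
where $p_k\in\mathfrak A$ has norm at most $b_{kj}+\int z_k\mu_j(dz)<\infty$. For large $q>0$ we use the Wiener--Hopf factorization $g(\lambda_j)-g(q)=(\lambda_j-q)\Phi_q(\lambda_j)$, where a direct computation gives
\[
\Phi_q(\lambda_j)=\frac{g(q)}q+c_j\lambda_j+\int\mu_j(dz)\int_0^{z_j}(1-e^{-\lambda_jy})e^{-q(z_j-y)}\,dy .
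\]
Since $\Phi_q-g(q)/q\in\mathfrak B$, the function $1/\Phi_q=\int_0^\infty e^{-s\Phi_q}ds$ lies in $\mathfrak A$ and has norm $q/g(q)$. From $\lambda_j=q+(g(\lambda_j)-g(q))/\Phi_q(\lambda_j)$ we obtain
\begin{equation}\label{row2}
\lambda_j+\sum_k\mathcal E_{jk}\lambda_k\in\mathfrak M,
\end{equation}
with $\mathcal E_{jj}=0$ and $\mathcal E_{jk}=-p_k/\Phi_q$ for $k\ne j$. The norms of these coefficients tend to zero as $q\to\infty$.

Let $\mathcal T$ be the matrix whose $j$-th row is $(\Bh e_j)^\top$ for $j\notin U$ and $e_j^\top$ for $j\in U$. By assumption it is invertible. Relations \eqref{row1} and \eqref{row2} say that $(\mathcal T+\mathcal E)\lambda\in\mathfrak M^d$. For small $r$ and large $q$, a Neumann series inverts $\mathcal T+\mathcal E$ over $\mathfrak A$. Hence $\lambda_k\widehat G\in\mathfrak A$ for all $k$, that is, the distributional derivatives of $G$ are finite measures. Consequently $\|\delta_y*G-G\|\le C|y|$. So $G$ is the limit in total variation of its mollifications, and it is absolutely continuous. Then so is every $G_t$, which proves (P).

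If $U=\{1,\dots,d\}$, then $H=\R^d$ by \eqref{UH}, and (i) follows. For (ii), note that $\Bh_0$ and $\overline B$ have non-negative off-diagonal entries, and that $\Bh_0$ is entrywise at most the corresponding submatrix of $\overline B$. Thus $0\le(e^{t\Bh_0})_{ij}\le(e^{t\overline B})_{ij}\to0$ as $t\to\infty$, so $\Bh_0$ is invertible.\qed

\section{Boundary behaviour and regularity}

\subsection{An estimate at the boundary}

On $\R_+^d$, the function $\psi_j$ is non-increasing in every variable except the $j$-th. Hence there is $C_0$ such that
\begin{equation}\label{psiupper}
\psi_j(a)\le\psi_j(a_je_j)\le C_0\bar\psi_j(a_j)\le C(1+a_j^2),\qquad a\in\R_+^d .
\end{equation}
We shall use the following observation twice. Let $f\geq0$ satisfy $f'\ge-C(1+f^2)$ on $[0,\e]$, and let $M\ge1\vee4C$ with $\e M^2\le1$. Then
\begin{equation}\label{stay}
\max_{[0,\e]}f\ge M\quad\Longrightarrow\quad f(\e)\ge M/2 .
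\end{equation}
Indeed, after the last time at which $f\ge M$, the function $f$ can decrease by at most $C\e(1+M^2)\le2C$.

Fix $I$ and $j\notin I$. Let $y(\cdot,u)$ solve $y'=-C_0\bar\psi_j(y)$, $y(0)=u$, and put $J(\e,u)=\int_0^\e\phi_{I,j}(y(s,u))\,ds$.

\begin{Lemma}\label{L:boundary}
There is $M_0$ with the following property. Let $M\ge M_0$, $\e=M^{-2}$ and $\eta\in(0,1]$. If $J(\e,u)\ge3M$ and $x_k\ge\eta$ for all $k\in I$, then $\E_xe^{-uX_j(\e)}\le e^{-\eta M/2}$.
\end{Lemma}

\begin{proof}
Write $v(s)=v(s,ue_j)\in\R_+^d$. By \eqref{laplace} it suffices to prove that
\begin{equation}\label{goal}
\sum_{k\in I}v_k(\e)+\int_0^\e\phi(v(s))\,ds\ge M/2 .
\end{equation}
If $v_k$ reaches $M$ on $[0,\e]$ for some $k\in I$, this follows from \eqref{psiupper} and \eqref{stay}. Otherwise, for $k\in I$,
\begin{align*}
v_k'&\ge-\psi_k(v_ke_k)+b_{jk}v_j+\int e^{-v_kz_k}(1-e^{-v_jz_j})\,\mu_k(dz)\\
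&\ge b_{jk}v_j+e^{-1}\int(1-e^{-v_jz_j})\,\mu_k(dz)-CM^2,
\end{align*}
where we used \eqref{psiupper} and $\mu_k(z_k>1/M)\le CM^2$. Thus $\sum_{k\in I}v_k'+\phi(v)\ge e^{-1}\phi_{I,j}(v_j)-CM^2$. By \eqref{psiupper} and comparison, $v_j(s)\ge y(s,u)$. So the left-hand side of \eqref{goal} is at least $3e^{-1}M-C$, which exceeds $M/2$ for large $M$.
\end{proof}

\subsection{Proof of Theorem \ref{T:boundary}}

Assume (B$_{I,j}$). We claim that $J(\e,u)\to\infty$ as $u\to\infty$, for each $\e>0$. The function $y(\e,u)$ increases with $u$. If it tends to infinity, then $J(\e,u)\ge\e\phi_{I,j}(y(\e,u))\to\infty$. If it stays bounded, then
\[
J(\e,u)=\int_{y(\e,u)}^u\frac{\phi_{I,j}(r)}{C_0\bar\psi_j(r)}\,dr\to\infty .
\]
Lemma \ref{L:boundary} now gives $\P_x[X_j(M^{-2})=0]\le e^{-\eta M/2}$ whenever $x_k\ge\eta$ for all $k\in I$. We apply the Markov property at time $t-M^{-2}$ and let $M\to\infty$. By stochastic continuity, $\P[X_j(t)=0,\ X_k(t)>\eta\text{ for all }k\in I]=0$. Letting $\eta\to0$, we get
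\[
\P\big[X_j(t)=0,\ X(t)\in\Gamma(I)\big]=0 .
\]

In case (a), this shows that $\Gamma(I)\setminus\R_{++}^d$ carries no mass. In case (b), induction on $j$ shows that $X(t)\in\R_{++}^d$ almost surely. Theorem \ref{T:main} gives the density in both cases. In case (b), moreover, $P_t(x,\cdot)=P_t(0,\cdot)*Q_t(x,\cdot)$. The first factor is absolutely continuous, and the second is weakly continuous in $x$. Since translations are continuous in $L^1$, the convolution is continuous in total variation.\qed

\subsection{Proof of Theorem \ref{T:besov}}

Let $\zeta$ be a Schwartz function whose Fourier transform $\mathcal F\zeta$ is supported in $\{1/2\le|\xi|\le2\}$ and satisfies $\sum_{n\in\mathbb Z}\mathcal F\zeta(2^{-n}\xi)=1$ for $\xi\ne0$. Put $\zeta_R=R^d\zeta(R\,\cdot)$ and $m(dy)=\rho(y)\P[X(t)\in dy]$. It suffices to find $\sigma\in(0,1)$ such that
\begin{equation}\label{LP}
\|\zeta_R*m\|_{L^1}\le CR^{-\sigma}\qquad\text{for large }R.
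\end{equation}
Indeed, $m$ then belongs to $B^\sigma_{1,\infty}(\R^d)$, which consists of the $L^1$ functions satisfying the asserted estimate on differences \cite[Section 2.5.12]{T83}. Also, $\rho>0$ on $\Gamma(I)$. Put
\[
M=R^{\alpha/5},\qquad\e=M^{-3},\qquad\delta=M^{-1/2}.
\]

\emph{Step 1: smoothing from the interior.} We claim that
\begin{equation}\label{smooth}
\|\zeta_R*P_\e(x,\cdot)\|_{L^1}\le C/R,\qquad x\ge\delta\1 .
\end{equation}
Passing to a convolution factor, we may assume that $x=\delta\1$ and that $\nu$ is concentrated on $\{|z|\le1\}$; this preserves (S). Then $P_\e(x,\cdot)$ has bounded mean, so the region $\{|y|>R\}$ contributes at most $C/R$. By Proposition \ref{P:fourier} in the appendix, the characteristic function of $P_\e(x,\cdot)$ is at most $e^{-c'\delta M}$ in modulus on $\{R/2\le|\xi|\le2R\}$. By Fourier inversion, the region $\{|y|\le R\}$ contributes at most $CR^{2d}e^{-c'M^{1/2}}$. This proves \eqref{smooth}.

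\emph{Step 2: increments of the weight.} There is $\sigma_1>0$ such that
\begin{equation}\label{weight}
\E\big|\rho(X(s))-\rho(X(s-r))\big|\le Cr^{\sigma_1},\qquad 0<r\le1\wedge s,\quad s\le t .
\end{equation}
This is trivial for $I=\emptyset$, so let $I\ne\emptyset$. For $\eta\in(0,1]$, apply Dynkin's formula to $f(y)=f_0((y-x)/\eta)$, where $f_0$ is a smooth bump function on the unit ball with $0\le f_0\le1=f_0(0)$. As all jumps are non-negative, $Lf(y)=0$ unless $y\le x+\1$. Hence $\|Lf\|_\infty\le C(1+|x|)\eta^{-2}$, and
\[
\P_x\big[|X(r)-x|>\eta\big]\le C(1+|x|)\,r\eta^{-2}.
\]
For $K\ge1$, the event $E=\{|X(s-r)|\le K,\ |X(s)-X(s-r)|\le r^{1/4}\}$ therefore satisfies $\P[E^c]\le C(K^{-\tau}+Kr^{1/2})$. On $E$, the increment of $\rho$ is at most $CK^pr^{q}$, with constants $p,q>0$ depending only on the $r_k$. By H\"older's inequality and \eqref{moment}, $E^c$ contributes at most $C\P[E^c]^{\tau/(1+\tau)}$. Taking $K$ to be a small power of $1/r$ gives \eqref{weight}.

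\emph{Step 3: the boundary layer.} There is $\sigma_2>0$ such that, for large $R$ and all $j$,
\begin{equation}\label{layer}
\E\big[\rho(X(s));\ X_j(s)<\delta\big]\le C\delta^{\sigma_2},\qquad s\in[t/2,t].
\end{equation}
For $j\in I$ this follows from $\rho(x)\le x_j^{r_j}$. For $j\notin I$ put
\[
u=1/\delta,\qquad\sigma_0=\min\Big\{\frac{\vartheta_j}4,\frac{\vartheta_j+1-\gamma_j}2\Big\},\qquad M_1=u^{\sigma_0},\qquad\e_1=M_1^{-2},\qquad\eta=M_1^{-1/2}.
\]
We have $y(r,u)\ge u/2$ for $r\le c'u^{1-\gamma_j}$. Hence, for large $u$,
\[
J(\e_1,u)\ge c'u^{\vartheta_j}\min\{\e_1,u^{1-\gamma_j}\}\ge c'M_1^2\ge3M_1 .
\]
By Lemma \ref{L:boundary} and Markov's inequality, $\P_x[X_j(\e_1)<\delta]\le\exp(1-M_1^{1/2}/2)$ if $x_k\ge\eta$ for all $k\in I$. For all other $x$ we have $\rho(x)\le\max_{k\in I}\eta^{r_k}$. Now replace $\rho(X(s))$ by $\rho(X(s-\e_1))$ in \eqref{layer}, using \eqref{weight}, and apply the Markov property at time $s-\e_1$. Each of the three resulting terms is bounded by a positive power of $\delta$.

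\emph{Step 4: conclusion.} By the Markov property at time $t-\e$,
\[
\|\zeta_R*m\|_{L^1}\le\|\zeta\|_{L^1}\E\big|\rho(X(t))-\rho(X(t-\e))\big|+\E\big[\rho(X(t-\e))\,\|\zeta_R*P_\e(X(t-\e),\cdot)\|_{L^1}\big].
\]
By \eqref{smooth}, \eqref{weight} and \eqref{layer}, this is at most $C(\e^{\sigma_1}+R^{-1}+\delta^{\sigma_2})$. This proves \eqref{LP}.\qed

\subsection{Proof of Corollary \ref{C:A}}

Use (A) with $x=\sum_{k\in I}e_k$, for which $\rho_I(x)=1$. For large $|\xi_i|$ choose $r=\pi/\xi_i$ and $t=(C\pi/|\xi_i|)^{\alpha_i}$, where $C$ is the constant in (A). Taking Fourier transforms gives $2e^{-t\Re\Psi_x(\xi)}\le1$, that is,
\[
\Re\Psi_x(\xi)\ge c'|\xi_i|^{\alpha_i}.
\]
Since $\Re\Psi_x\le2h$, condition (S) holds with $\alpha=\min_i\alpha_i$. The characteristic function of $Y(s)+Z(s\1)$ has modulus $e^{-sh}$, which is integrable. So (K) and (P) hold by Remark \ref{R:frozen}.

For $j\notin I$ we use the identity $1-e^{-uz_j}=\frac1\pi\int_\R(1-\cos(urz_j))\frac{dr}{1+r^2}$. It gives, for large $u$,
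\[
\phi_{I,j}(u)\ge\frac1\pi\int_1^2\Re\Psi_x(ure_j)\frac{dr}{1+r^2}\ge c'u^{\alpha_j}.
\]
The assertions now follow from Theorems \ref{T:main}, \ref{T:boundary} and \ref{T:besov}.\qed

\section{Some examples}

\begin{Example}[Stable branching]
Let $c=0$, and let $\mu_j$ be the measure $z_j^{-1-\alpha_j}dz_j$ on the $j$-th half-axis, with $\alpha_j\in(1,2)$. By Theorem \ref{T:P}, $X(t)$ has a density on $\R_{++}^d$ for all $\beta$, $B$ and $\nu$. In \cite{FJ20}, a density on $\R_+^d$ and the strong Feller property are obtained when $\phi_{\emptyset,j}(u)\ge c'u^{\vartheta_j}$ for large $u$, with $\vartheta_j>\alpha_j-1$, for every $j$. Theorem \ref{T:boundary}(b) also covers $\vartheta_j=\alpha_j-1$. It covers, too, the case where only the first type receives immigrants, provided that $\beta_1>0$ and $b_{j+1,j}>0$ for all $j<d$.
\end{Example}

\begin{Example}[One sparse source of noise]
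Let $c=0$, $\nu=0$, $\mu_1=\sum_{n\ge1}\delta_{e_1/n!}$ and $\mu_2=\dots=\mu_d=0$. Let $\Bh$ be lower triangular, with non-zero diagonal and positive subdiagonal. Then $U=\emptyset$, $H=\R e_1$, and (K) holds. So $X(t)$ has a density on $\R_{++}^d$, and on all of $\R_+^d$ if $\beta_1>0$. Here the noise is one-dimensional and its jump measure is purely atomic.
\end{Example}

\begin{Example}[Condition (P) is needed]
Following Orey \cite{O68}, let $a_n=2^{-3^n}$ and $\widetilde\mu=\sum_{n\geq1}a_n^{-1}\delta_{a_n}$. Let $\widetilde Z$ be a L\'evy process with this jump measure and no Gaussian part. Since
\[
\int\big(1-\cos(2\pi z/a_n)\big)\widetilde\mu(dz)\le Ca_n^{-2}a_{n+1}\to0,
\]
no $\widetilde Z(u)$ is absolutely continuous. Nevertheless $\int z\,\widetilde\mu(dz)=\infty$. So, by Theorem \ref{T:P}, the one-type CB process $X_1$ driven by $\widetilde Z$ has a density on $(0,\infty)$.

Now add a second type with $dX_2=X_1dt$. The pair $(X_1,X_2)$ is a CB process satisfying (K). But $G_t$ is the law of $(\widetilde Z(\theta_1),\theta_1)$, so (P) fails. By Theorem \ref{T:main}, for each starting point in $\R_{++}^2$ and all small $t$, the pair has no density on $\R_{++}^2$.
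\end{Example}

\begin{Example}[The boundary threshold is sharp]\label{E:sharp}
Let $d=1$, $\psi(u)=u^\gamma$ and $\phi(u)=u^\alpha$, with $0<\alpha<1<\gamma<2$. Then (A) holds with $I=\emptyset$. By \eqref{laplace},
\[
P_t(0,\{0\})=\exp\Big(-\int_0^t\big((\gamma-1)s\big)^{-\alpha/(\gamma-1)}ds\Big),
\]
which is positive exactly when $\alpha<\gamma-1$.
\end{Example}

\section{Appendix}

We first identify the linear part in \eqref{LK}. As before, a subscript $0$ denotes restriction to the coordinates outside $U$.

\begin{Lemma}\label{L:drift}
Let $s>0$. Then $\kappa_j(s)=0$ for $j\in U$, and $\sum_jz_j\,\kappa_j(s)\cdot\lambda=\lambda_0\cdot e^{s\Bh_0}z_0$ for all $z,\lambda\in\R^d$.
\end{Lemma}

\begin{proof}
By linearity we may take $\lambda\in\R_+^d$. By \eqref{LK}, $v_j(s,u\lambda)/u\to w_j(s):=\kappa_j(s)\cdot\lambda$ as $u\to\infty$, boundedly for $s$ in compact sets.

Let $j\in U$. On $\R_+^d$ we have $\psi_j(a)\ge\psi_j(a_je_j)-C|a|$. For every $K>0$ there is $C_K$ with $\psi_j(re_j)\ge Kr-C_K$ for all $r\ge0$. Thus $\partial_sv_j\le-Kv_j+C_K+Cu$ on a given compact interval, with $C$ independent of $K$ and $u$. It follows that $w_j(s)\le e^{-Ks}\lambda_j+C/K$. Letting $K\to\infty$ gives $w_j(s)=0$.

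Let $j\notin U$. Then $\int|z|\mu_j(dz)<\infty$, so $\psi_j(ua)/u\to-a\cdot\Bh e_j$, uniformly for $a$ in bounded subsets of $\R_+^d$. Passing to the limit in the integrated Riccati equation gives $w_0(s)=\lambda_0+\int_0^s\Bh_0^\top w_0(r)\,dr$. Hence $w_0(s)=e^{s\Bh_0^\top}\lambda_0$.
\end{proof}

The next estimate uses only the lower bound (S). No matching upper bound on $h$ is assumed.

\begin{Proposition}\label{P:fourier}
Assume (S), and put $M=R^{\alpha/5}$ and $\e=M^{-3}$. For all large $R$ and $R/2\le|\xi|\le2R$,
\[
\sum_j\Re v_j(\e,i\xi)+\int_0^\e\Re\phi(v(s,i\xi))\,ds\ge c'M .
\]
\end{Proposition}

\begin{proof}
Write $v(s,i\xi)=a(s)+iw(s)$. Then $a(s)\in\R_+^d$, and $|w(s)|\le C_1R$ on $[0,\e]$ for some $C_1\ge1$. The Riccati equation becomes
\begin{align}
a_j'&=-\psi_j(a)+c_jw_j^2+\int e^{-a\cdot z}(1-\cos(w\cdot z))\,\mu_j(dz),\label{real}\\
w_j'&=-2c_ja_jw_j+w\cdot Be_j+\int\big(e^{-a\cdot z}\sin(w\cdot z)-w_j(1\wedge z_j)\big)\mu_j(dz).\label{imag}
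\end{align}
Also $\Re\phi(v)\ge\int e^{-a\cdot z}(1-\cos(w\cdot z))\nu(dz)\ge0$.

\emph{Step 1: the real part.} If some $a_j$ reaches $M$ on $[0,\e]$, we are done by \eqref{real}, \eqref{psiupper} and \eqref{stay}. So assume that $a\le M\1$ on $[0,\e]$. Then $e^{-a\cdot z}\ge e^{-\sqrt d}$ for $|z|\le1/M$, while $\Lambda(|z|>1/M)\le CM^2$. Hence
\[
\sum_ja_j'+\Re\phi(v)\ge e^{-\sqrt d}h(w)-CM^2 .
\]
Since $\e M^2\le1$, it suffices to show that $\mathcal H:=\int_0^\e h(w(s))\,ds\ge M$. Suppose, to the contrary, that $\mathcal H<M$.

\emph{Step 2: the imaginary part.} Put $r=1/(C_1R)$, $m_j=\int_{|z|>r}(1\wedge z_j)\mu_j(dz)$ and $f_j=w_j'+m_jw_j$. We estimate $f_j$ from \eqref{imag}. By the Cauchy--Schwarz inequality,
\[
\int_{|z|>r}|\sin(w\cdot z)|\,\mu_j(dz)\le\mu_j(|z|>r)^{1/2}(2h(w))^{1/2}\le CRh(w)^{1/2}.
\]
For $|z|\le r$ we have $|w\cdot z|\le1$, and therefore
\[
\big|e^{-a\cdot z}\sin(w\cdot z)-w_jz_j\big|\le CMR|z|^2+(1-\cos(w\cdot z))+C_1R\sum_{k\ne j}z_k .
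\]
Thus $|f_j|\le C(MR+h(w)+Rh(w)^{1/2})$. Using $\mathcal H<M$, $\e=M^{-3}$ and $M^2\le R$, we get the first of the following bounds:
\begin{equation}\label{errors}
\int_0^\e|f_j|\,ds\le\frac{CR}M,\qquad\sup_{s\le\e}\big|w_j(s)-e^{-m_js}\xi_j\big|\le\frac{CR}M,\qquad\int_0^\e|w_j'|\,ds\le CR .
\end{equation}
The other two follow from it by variation of constants. They hold for every $j$.

Now fix $j$ with $|\xi_j|\ge R/(2\sqrt d)$. If $m_j\e\le1$, then $|w(s)|\ge c'R$ on $[0,\e]$. Then (S) gives $\mathcal H\ge c'\e R^\alpha=c'M^2$, a contradiction for large $R$. Hence $m_j>M^3$, and \eqref{errors} gives $|w_j(\e)-w_j(0)|\ge R/(4\sqrt d)$ for large $R$.

\emph{Step 3: averaging over the phase.} For $\eta\in(0,1)$ let
\[
E=\Big\{z:\ r<|z|\le1,\ \ \sum_{k\ne j}z_k\le\eta z_j\Big\}.
\]
For $z\in E$ put $p(s)=w(s)\cdot z$. If $\eta$ is small, then $|p(\e)-p(0)|\ge Rz_j/(8\sqrt d)$. Moreover $Rz_j\ge1/(2C_1)$. The integral of $1-\cos$ over an interval of length $l$ is at least $l-2|\sin(l/2)|$. So there is $c_*>0$, independent of $\eta$, $R$ and $z$, such that
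\[
c_*Rz_j\le\int_0^\e(1-\cos p)\,|p'|\,ds\le C_1m_jRz_j\int_0^\e(1-\cos p)\,ds+CRz_j\Big(\frac1M+\eta\Big).
\]
The second inequality uses $|p'|\le z_j(m_j|w_j|+|f_j|)+\sum_{k\ne j}z_k|w_k'|$ and \eqref{errors}. Fix $\eta$ small and take $R$ large. Then $\int_0^\e(1-\cos p)\,ds\ge c'/m_j$ for every $z\in E$, and so $\mathcal H\ge c'\mu_j(E)/m_j$. On the other hand, since $m_j>M^3$ is large,
\[
\int_Ez_j\,\mu_j(dz)\ge m_j-\mu_j(|z|>1)-\frac1\eta\int\sum_{k\ne j}z_k\,\mu_j(dz)\ge\frac{m_j}2 .
\]
Because $\int_{|z|\le1}|z|^2\mu_j(dz)<\infty$, the Cauchy--Schwarz inequality gives $\mu_j(E)\ge c'm_j^2$. Therefore $\mathcal H\ge c'm_j\ge c'M^3$, which contradicts $\mathcal H<M$ for large $R$.
\end{proof}

\end{document}
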